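\documentclass[a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\SL}{SL}

\newcommand{\Ceq}{\sim_{C^*}}
\newcommand{\Keq}{\sim_{K}}
\newcommand{\Meq}{\sim_{M}}
\newcommand{\MCeq}{\sim_{M'}}

\begin{document}

\title[Geometric classification of simple graph algebras]{A short proof of the geometric classification of simple graph algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
S{\o}rensen proved that graphs with stably isomorphic simple unital $C^*$-algebras are connected by moves, and that the Cuntz splice can be omitted when there is a singular vertex.
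We give a short proof, which treats finite and infinite emitters together and does not rely on the work of Franks or Boyle on flow equivalence.
The idea is to write an arbitrary integer matrix as the Schur complement of a positive one, which removes the positivity constraint on row and column operations.
\end{abstract}

\maketitle

\section{Introduction}

Parry and Sullivan \cite{PS} described flow equivalence of shifts of finite type by moves on matrices.
Franks \cite{Franks} then showed that, for irreducible non-permutation matrices $A$, the group $\coker(I-A)$ and the number $\det(I-A)$ form a complete invariant.
The Cuntz--Krieger algebra $\mathcal{O}_A$ of \cite{CK} remembers the group as its $K_0$-group.
It forgets the sign of the determinant: R{\o}rdam \cite{Rordam} proved that the splice introduced by Cuntz \cite{CuntzSplice}, which reverses this sign, does not affect the stable isomorphism class.

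S{\o}rensen \cite{Sorensen} extended this picture to all graphs with simple unital algebras.
Stable isomorphism of such algebras is generated by
\begin{enumerate}
	\item[{\tt (S)}] deletion of a regular source,
	\item[{\tt (I)}] in-splitting,
	\item[{\tt (O)}] out-splitting,
	\item[{\tt (R)}] reduction, and
	\item[{\tt (C)}] the Cuntz splice,
\end{enumerate}
and the first four moves suffice for graphs with a singular vertex.
The precise statement is Theorem~\ref{mainThm} below.

The difficulty in the theorem is positivity.
Moves allow one to add rows and columns of $A-I$, and isomorphic $K$-groups lead to matrices that differ by row and column operations over $\Z$.
But a sequence of such operations will usually pass through matrices with negative entries, and these do not describe graphs.
We know of two earlier solutions.
Franks reduces the matrix to a canonical form by an algorithm and an induction which respect positivity at each step.
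The proof in \cite{Sorensen} quotes these arguments for finite graphs and adapts them, with a separate standard form, to infinite emitters.
Boyle \cite{Boyle} instead proves that, under suitable hypotheses, a given $\SL$-equivalence factors into positive ones; see also \cite{BS}.
Eilers, Restorff, Ruiz and S{\o}rensen extended his theorem to rectangular matrices on their way to classifying all unital graph algebras \cite{ERRSrr0,ERRS}.

Here we need neither a positive canonical form nor a factorization theorem.
Given \emph{any} integer matrix $M$, choose a positive column $x$ and a positive row $y$ so large that
\[
	\begin{pmatrix} 1 & y \\ x & M+xy \end{pmatrix}
\]
is positive, and regard this matrix as the regular rows of $A-I$ for a graph.
Adding the first row or column to another one enlarges $x$ or $y$ and leaves $M$ alone, so the move class of the graph depends only on $M$.
Adding two of the remaining rows or columns performs the same addition on $M$.
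Since $M$ is unconstrained, subtractions come for free.
This is Proposition~\ref{border}, and the ordinary Smith normal form then finishes the classification.

We have not seen this argument in the literature, although its ingredients have precedents: Franks already works with additions in $A-I$, and with positive matrices containing entries equal to $1$.
The derived moves of Section~\ref{sec:derived} and the passage to positive matrices in Lemma~\ref{makePositive} are known from \cite{Franks,Sorensen,ERRSrr0}, and we reprove them in full.
What we quote is the general theory of graph algebras (Theorems~\ref{simple}, \ref{ktheory} and~\ref{invariance}) and, as in \cite{Sorensen}, the Kirchberg--Phillips theorem.
The latter is used for a single implication, from $K$-theory to stable isomorphism for graphs without singular vertices, and plays no part in producing moves.

\section{Notation}

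A graph $G=(G^0,G^1,r,s)$ is directed and countable.
We always assume that $G^0$ is finite and non-empty, which is to say that $C^*(G)$ is unital.
A \emph{cycle} is a closed path of positive length, and a \emph{loop} is a cycle of length one.
A vertex is \emph{regular} if it emits at least one but only finitely many edges.
Otherwise it is \emph{singular}, and then it is a sink or an infinite emitter.
A \emph{source} is a vertex that receives no edges.
The graph with one vertex and no edges is denoted by $\bullet$.

The algebra $C^*(G)$ is universal for mutually orthogonal projections $p_v$ and partial isometries $s_e$ with mutually orthogonal ranges such that $s_e^*s_e=p_{r(e)}$, $s_es_e^*\leq p_{s(e)}$, and $p_v=\sum_{s(e)=v}s_es_e^*$ for regular $v$.

We write $A_G=(a_{uv})$ for the adjacency matrix, where $a_{uv}\in\{0,1,\ldots,\infty\}$ counts the edges from $u$ to $v$, and put
\[
	B_G=(b_{uv})=A_G-I.
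\]
Here $\infty+c=\infty$ for $c\in\Z$, and $0\cdot\infty=0$.
Deleting the rows of the singular vertices from $B_G$ leaves an integer matrix $B_G^{\mathrm{reg}}$.
A matrix is \emph{positive} if all its entries are strictly positive.
Finally,
\[
	\delta(G)=
	\begin{cases}
		\det(I-A_G) & \text{if all vertices of $G$ are regular,}\\
		0 & \text{otherwise.}
	\end{cases}
\]

\begin{thm}[{\cite[Corollary 2.15 and Remark 2.16]{DT}}] \label{simple}
The algebra $C^*(G)$ is simple if and only if every cycle has an exit and every vertex connects to every infinite path and to every singular vertex.
If $C^*(G)$ is simple and $G$ has a cycle, then $C^*(G)$ is purely infinite.
\end{thm}

In particular, $C^*(G)$ is purely infinite simple if $G$ is strongly connected and each vertex emits at least two edges.
Recall that a purely infinite simple algebra has $K_0^+=K_0$ \cite{CuntzK}, whereas $C^*(\bullet)=\mathbb{C}$ has $K_0^+\neq K_0$.

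\begin{thm}[{\cite[Theorem 3.1]{DTK}}] \label{ktheory}
The groups $K_0(C^*(G))$ and $K_1(C^*(G))$ are isomorphic to the cokernel and the kernel, respectively, of $(B_G^{\mathrm{reg}})^T$ acting on integer vectors.
\end{thm}

Hence the $K$-groups determine the number of singular vertices, which is $\rank K_0-\rank K_1$.
They also determine $|\delta(G)|$, which is the order of $K_0$ if this group is finite and $0$ otherwise.

\begin{thm}[Kirchberg--Phillips, {\cite[Theorem 4.2.4]{Phillips}}] \label{KP}
Two unital, separable, nuclear, purely infinite simple $C^*$-algebras that satisfy the UCT are stably isomorphic if they have isomorphic $K_0$-groups and isomorphic $K_1$-groups.
\end{thm}

We will apply this only to algebras of finite graphs, which are separable and nuclear and satisfy the UCT \cite{KumjianPask}.

\section{The moves}

The following are the moves of \cite{Sorensen}, each performed at a vertex $v$.

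\begin{enumerate}
	\item[{\tt (S)}] If $v$ is a regular source, delete it together with the edges it emits.
	\item[{\tt (R)}] Suppose that $v$ emits just one edge $f$, that $r(f)\neq v$, and that $v$ receives edges from exactly one vertex.
	Delete $v$ and $f$, and let the edges that ended at $v$ end at $r(f)$.
	\item[{\tt (O)}] Suppose that $v$ is not a sink, and divide $s^{-1}(v)$ into non-empty sets $\E_1,\ldots,\E_n$, at most one of them infinite.
	Replace $v$ by $v^1,\ldots,v^n$, and each edge into $v$ by $n$ copies, one into each $v^j$.
	An edge in $\E_i$ (or, for a loop, each of its copies) now starts at $v^i$.
	\item[{\tt (I)}] Suppose that $v$ is regular and not a source, and divide $r^{-1}(v)$ into non-empty sets $\E_1,\ldots,\E_n$.
	Replace $v$ by $v^1,\ldots,v^n$, and each edge out of $v$ by $n$ copies, one out of each $v^j$.
	An edge in $\E_i$ (or, for a loop, each of its copies) now ends at $v^i$.
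	\item[{\tt (C)}] Suppose that $v$ is regular and is the base of at least two cycles that return to $v$ only at their end.
	Adjoin vertices $u_1,u_2$, a loop at each of them, and one edge in each direction between $v$ and $u_1$ and between $u_1$ and $u_2$.
\end{enumerate}

The next result is due to Bates and Pask \cite[Sections 3 and 5]{BP} for {\tt (O)} and {\tt (I)}, and to Crisp and Gow \cite[Theorem 3.1]{CG} for {\tt (S)} and {\tt (R)}.

\begin{thm} \label{invariance}
The moves {\tt (S)}, {\tt (R)}, {\tt (O)} and {\tt (I)} preserve the stable isomorphism class of the graph algebra.
\end{thm}

About {\tt (C)} we need only the usual computation.

\begin{lem} \label{splice}
Move {\tt (C)} preserves the groups $K_0$ and $K_1$ and replaces $\delta$ by $-\delta$.
\end{lem}
\begin{proof}
Let $E$ be the splice of $G$ at $v$.
Listing $u_1,u_2$ last, and writing $e_v$ for a standard basis column of the appropriate length, we have
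\[
	B_E^{\mathrm{reg}}=\begin{pmatrix} B_G^{\mathrm{reg}} & e_v & 0 \\ e_v^T & 0 & 1 \\ 0 & 1 & 0 \end{pmatrix}.
\]
Subtract the last row from row $v$ and the last column from column $v$.
The result is $B_G^{\mathrm{reg}}\oplus\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and both claims follow.
\end{proof}

\section{Four equivalence relations}

\begin{defi}
Let $G$ and $E$ be graphs with simple algebras. We write
\begin{enumerate}[(i)]
	\item $G\Ceq E$ if $C^*(G)$ and $C^*(E)$ are stably isomorphic, and
	\item $G\Keq E$ if the two algebras have isomorphic ordered $K_0$-groups and isomorphic $K_1$-groups.
\end{enumerate}
For arbitrary graphs, $\Meq$ is the equivalence relation generated by graph isomorphism and {\tt (S)}, {\tt (I)}, {\tt (O)}, {\tt (R)}, and $\MCeq$ is the one generated by $\Meq$ and {\tt (C)}.
\end{defi}

In \cite{Sorensen} the relation $\Keq$ is defined by filtered $K$-theory, which for simple algebras is the invariant in (ii).
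By Theorem~\ref{invariance}, $\Meq$ preserves simplicity, and
\begin{equation} \label{easy}
	G\Meq E\implies G\Ceq E\implies G\Keq E.
\end{equation}
Our goal is the following theorem, whose proof is completed in Section~\ref{sec:classification}.

\begin{thm}[{S{\o}rensen \cite[Theorem 4.8]{Sorensen}}] \label{mainThm}
Suppose that $C^*(G)$ and $C^*(E)$ are simple and unital.
\begin{enumerate}[(a)]
	\item When $G$ has a singular vertex, the conditions $G\Keq E$, $G\Meq E$ and $G\Ceq E$ are equivalent.
	\item When $G$ has no singular vertex, the conditions $G\Keq E$, $G\MCeq E$ and $G\Ceq E$ are equivalent.
\end{enumerate}
\end{thm}

\section{Derived moves} \label{sec:derived}

We will use $\Meq$ through two kinds of operations, collapses and additions.
The two lemmas and their proofs follow \cite[Theorem 5.2 and Lemmas 7.1, 7.2]{Sorensen}, with the hypotheses for additions taken from \cite{ERRSrr0}.

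\begin{lem}[Collapse] \label{collapse}
Let $v$ be a regular vertex of $G$ without a loop.
Let $E$ have vertex set $G^0\setminus\{v\}$ and $a_{uw}+a_{uv}a_{vw}$ edges from $u$ to $w$.
Then $G\Meq E$ and $\delta(G)=\delta(E)$.
\end{lem}
\begin{proof}
If $v$ is a source, use {\tt (S)}.
Otherwise out-split $v$ into vertices that emit one edge each, and in-split each of these into vertices that receive edges from only one vertex.
As $v$ has no loop, there are no edges among the new vertices.
We can therefore remove them one by one with {\tt (R)}, and what remains is $E$.

If all vertices are regular, $I-A_E$ is the Schur complement of the $(v,v)$ entry of $I-A_G$.
That entry is $1$, so the determinants agree.
If there is a singular vertex, both values of $\delta$ are $0$.
\end{proof}

\begin{lem}[Additions] \label{add}
Let $u\neq v$ be vertices of $G$, and let $B_E$ be obtained from $B_G$ in one of the following ways.
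\begin{enumerate}[(i)]
	\item Add column $v$ to column $u$, where $a_{vu}\geq1$ and $v$ emits at least two edges.
	\item Add row $v$ to row $u$, where $a_{uv}\geq1$ and $v$ is regular and receives at least two edges.
\end{enumerate}
Then $G\Meq E$ and $\delta(G)=\delta(E)$.
\end{lem}
\begin{proof}
For (i), pick an edge $f$ from $v$ to $u$.
Out-split $v$ using $\{f\}$ and $s^{-1}(v)\setminus\{f\}$, and collapse the new vertex that emits only $f$.
The net effect is to delete $f$ and to create an edge $w\to u$ for every edge $w\to v$ of $G$.
So column $u$ changes by column $v$ of $A_G-I$, as required.

For (ii), pick an edge $f$ from $u$ to $v$.
In-split $v$ using $\{f\}$ and $r^{-1}(v)\setminus\{f\}$, and collapse the new vertex that receives only $f$.
This deletes $f$ and creates an edge $u\to w$ for every edge $v\to w$ of $G$.

Row and column additions do not change determinants.
\end{proof}

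\section{Reduction to positive graphs}

Call a graph $G$ \emph{positive} if $B_G$ is positive and the row of each singular vertex is $(\infty,\ldots,\infty)$.
The algebra of a positive graph is purely infinite simple.
We list the regular vertices of a positive graph first.
In this section we prove the following.

\begin{prop} \label{reduction}
Suppose that $C^*(G)$ is simple and that $G\not\Meq\bullet$.
For every sufficiently large $n$ there is a positive graph $F$ with $n+1$ vertices such that $F\Meq G$, $\delta(F)=\delta(G)$, and the top-left entry of $B_F$ is $1$.
\end{prop}

We first make the graph positive, and then adjoin vertices.

\begin{lem} \label{makePositive}
If $C^*(G)$ is simple and $G\not\Meq\bullet$, there is a positive graph $F$ with $F\Meq G$ and $\delta(F)=\delta(G)$.
\end{lem}
\begin{proof}
Collapse regular vertices without loops until there are none.
Every vertex is now singular or has a loop, so by Theorem~\ref{simple} the graph is strongly connected.
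It is not $\bullet$, so it has no sink.
Since loops have exits, every vertex emits at least two edges.
Thus Lemma~\ref{add}(i) applies along every edge that is not a loop.
This will remain true, as from here on we only add edges.

Suppose that the row of an infinite emitter $w$ has a finite entry.
It also has an infinite entry, so by strong connectivity there is an edge $v\to u$ with $a_{wv}=\infty$ and $a_{wu}<\infty$.
Change $a_{wu}$ to $\infty$.
The old and the new graph are move equivalent, because adding column $v$ to column $u$ turns them into the same graph.
(This step is an instance of the move {\tt (T)} of \cite{ERS,Sorensen}.)
Repeating, we make all singular rows identically $\infty$.

Now $B$ is non-negative, and each of its rows has a positive entry.
If row $w$ also has a zero entry, there is an edge $v\to u$ with $b_{wv}>0$ and $b_{wu}=0$.
Adding column $v$ to column $u$ decreases no entry and makes $b_{wu}$ positive.
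After finitely many such steps the graph is positive.
None of the steps has changed $\delta$.
\end{proof}

\begin{lem} \label{enlarge}
If $G$ is positive, there is a positive graph $F$ with one more vertex such that $F\Meq G$, $\delta(F)=\delta(G)$, and the top-left entry of $B_F$ is $1$.
\end{lem}
\begin{proof}
Number the vertices $1,\ldots,n$, and subdivide a loop at $1$ by a new vertex $0$.
Collapsing $0$ gives back $G$.
The matrix $B$ of the subdivided graph is
\[
	\begin{pmatrix}
		-1 & 1 & 0 & \cdots & 0 \\
		1 & b_{11}-1 & b_{12} & \cdots & b_{1n} \\
		0 & b_{21} & b_{22} & \cdots & b_{2n} \\
		\vdots & \vdots & \vdots & & \vdots \\
		0 & b_{n1} & b_{n2} & \cdots & b_{nn}
	\end{pmatrix}.
\]
Add column $1$ twice to every other column.
Lemma~\ref{add}(i) allows this, since vertex $1$ emits an edge to every vertex and its row never decreases.
The top row becomes $(1,1,2,\ldots,2)$, the singular rows become identically $\infty$, and all entries other than $b_{11}-1\geq0$ become positive.
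Finally add column $0$ to column $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{reduction}]
Apply Lemma~\ref{makePositive}, and then Lemma~\ref{enlarge} one or more times.
\end{proof}

\section{Moves on integer matrices}

Let $P$ be a positive integer matrix with at least as many columns as rows.
Then $P=B_G^{\mathrm{reg}}$ for a unique positive graph $G$, found by completing $P$ to a square matrix with rows of $\infty$.
We write $[P]$ for the $\Meq$-class of this graph.
By Lemma~\ref{add},
\begin{equation} \label{free}
	\text{adding a row of $P$ to another, or a column to another, preserves $[P]$.}
\end{equation}

Now let $M$ be an arbitrary $m\times n$ integer matrix, where $1\leq m\leq n$.
A \emph{border} for $M$ consists of a column $x\in\Z^m$ and a row $y\in\Z^n$ such that the matrix
\begin{equation} \label{schur}
	M_{x,y}=\begin{pmatrix} 1 & y \\ x & M+xy \end{pmatrix}
	=\begin{pmatrix} 1 & 0 \\ x & I \end{pmatrix}
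	\begin{pmatrix} 1 & 0 \\ 0 & M \end{pmatrix}
	\begin{pmatrix} 1 & y \\ 0 & I \end{pmatrix}
\end{equation}
is positive.
Any $x$ and $y$ with large enough entries form a border.
Conversely, every positive $(m+1)\times(n+1)$ integer matrix with top-left entry $1$ has the form $M_{x,y}$.
We number the rows and columns of $M_{x,y}$ from $0$.

\begin{prop} \label{border}
The class $\Gamma(M)=[M_{x,y}]$ does not depend on the border, and
\[
	\Gamma(UMV)=\Gamma(M)\qquad\text{for all } U\in\SL_m(\Z),\ V\in\SL_n(\Z).
\]
\end{prop}
\begin{proof}
Adding row $0$ of $M_{x,y}$ to row $i$ gives $M_{x+e_i,y}$, and adding column $0$ to column $j$ gives $M_{x,y+e_j^T}$.
So by \eqref{free} we may increase the entries of a border at will without changing the class.
Any two borders can be increased to their entrywise maximum, which proves the first claim.

Let $T$ be an elementary matrix that adds one row of $M$ to another.
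The same addition turns $M_{x,y}$ into the positive matrix
\[
	\begin{pmatrix} 1 & y \\ Tx & TM+Txy \end{pmatrix}=(TM)_{Tx,y}.
\]
Hence $\Gamma(TM)=\Gamma(M)$ by \eqref{free}.
This holds for every integer matrix $M$, in particular for $T^{-1}M$, so also $\Gamma(T^{-1}M)=\Gamma(M)$.
The matrices $T^{\pm1}$ generate $\SL_m(\Z)$, and we get $\Gamma(UM)=\Gamma(M)$.
In the same way, if $T$ adds one column to another, that addition turns $M_{x,y}$ into $(MT)_{x,yT}$, and we get $\Gamma(MV)=\Gamma(M)$.
\end{proof}

\section{The Smith form}

It remains to recall when two integer matrices are $\SL$-equivalent.

\begin{lem} \label{smith}
Let $M$ and $N$ be $m\times n$ integer matrices, $1\leq m\leq n$, with $\coker M^T\cong\coker N^T$.
If $m=n$, assume also that $\det M=\det N$.
Then $N=UMV$ for some $U\in\SL_m(\Z)$ and $V\in\SL_n(\Z)$.
\end{lem}
\begin{proof}
The size and the cokernel determine the Smith normal form, so $M$ and $N$ have the same one, $D$ say.
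Write $D=U_0MV_0$ with $U_0,V_0$ invertible over $\Z$.
Negating both the first row of $U_0$ and the first column of $V_0$ leaves $D$ unchanged, so we may assume $\det U_0=1$.
If $\det V_0=-1$, negate the last column of $V_0$.
Thus $M$ is $\SL$-equivalent to $D$ or to the matrix $D'$ obtained by negating the last column of $D$, and so is $N$.

If that column is zero, as it is when $m<n$, then $D=D'$.
Otherwise $D$ is square and $\det D=-\det D'\neq0$, so $\det M=\det N$ forces the same alternative for $M$ and $N$.
\end{proof}

\section{Geometric classification} \label{sec:classification}

Both parts of the main theorem come from one statement.

\begin{prop} \label{core}
Let $C^*(G)$ and $C^*(E)$ be simple.
If $G\Keq E$ and $\delta(G)=\delta(E)$, then $G\Meq E$.
\end{prop}
\begin{proof}
By Lemma~\ref{makePositive}, each of the two graphs is move equivalent to $\bullet$ or to a positive graph, and the order on $K_0$ tells these cases apart.
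So either $G\Meq\bullet\Meq E$, or Proposition~\ref{reduction} applies to both graphs.

In the second case, let $k$ be their common number of singular vertices.
We may assume that $G$ and $E$ are positive graphs with $n+1$ vertices, where $n>k$, and that
\[
	B_G^{\mathrm{reg}}=M_{x,y},\qquad B_E^{\mathrm{reg}}=N_{x',y'}
\]
for $(n-k)\times n$ integer matrices $M$ and $N$.
By \eqref{schur} and Theorem~\ref{ktheory},
\[
	\coker M^T\cong K_0(C^*(G))\cong K_0(C^*(E))\cong\coker N^T.
\]
If $k=0$, then \eqref{schur} also gives
\[
	\det M=(-1)^{n+1}\delta(G)=(-1)^{n+1}\delta(E)=\det N.
\]
Lemma~\ref{smith} and Proposition~\ref{border} now show that $\Gamma(M)=\Gamma(N)$, that is, $G\Meq E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainThm}]
(a) If $G\Keq E$, then $E$ also has a singular vertex.
Hence $\delta(G)=0=\delta(E)$, and $G\Meq E$ by Proposition~\ref{core}.
Together with \eqref{easy} this proves (a).

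(b) Each of the three conditions implies that the algebras have isomorphic $K$-groups, by Theorem~\ref{invariance} and Lemma~\ref{splice}.
Then $E$, like $G$, has no singular vertex.
Both graphs are therefore finite and contain cycles, so both algebras are purely infinite and have $K_0^+=K_0$.
Thus each of the conditions implies $G\Keq E$.

Conversely, suppose that $G\Keq E$.
Theorem~\ref{KP} gives $G\Ceq E$.
To prove $G\MCeq E$ we may assume, by Lemma~\ref{makePositive}, that $E$ is positive.
We know that $\delta(E)=\pm\delta(G)$.
If $\delta(E)=\delta(G)$, put $F=E$.
If not, let $F$ be the Cuntz splice of $E$ at any vertex; this is allowed, as every vertex of $E$ is regular and has at least two loops.
In both cases $F$ is strongly connected and each of its vertices emits at least two edges, so $C^*(F)$ is purely infinite simple.
By Lemma~\ref{splice}, $G\Keq F$ and $\delta(G)=\delta(F)$.
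Proposition~\ref{core} yields
\[
	G\Meq F\MCeq E. \qedhere
\]
\end{proof}

\begin{rema}
The proof uses at most one Cuntz splice, and it shows why a singular vertex makes the splice unnecessary.
The matrix $M$ then has more columns than rows, so its Smith form has a zero column, which absorbs the sign.
\end{rema}

\begin{rema}
For finite strongly connected graphs, Proposition~\ref{core} is the hard direction of Franks' theorem \cite{Franks}, phrased in terms of moves, so that result has been reproved along the way.
The argument does depend on simplicity, since row $0$ and column $0$ must be added to all the others.
It is not a substitute for the factorization theorems of \cite{Boyle,ERRS} in the non-simple case.
\end{rema}

\end{document}
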